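\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\bs}{\backslash}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{thm}{Theorem}[section]
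\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Genus Points, Auxiliary Primes and\\ Congruent Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the criterion of Tian, Yuan and Zhang for a square-free integer $n$ to be congruent, and of their parity formula for the analytic Tate--Shafarevich number $\CL(n)$. The criterion is obtained in a slightly stronger form. The proof uses only classical Heegner points, attached to fields in which $2$ splits. It detects the $2$-divisibility of their genus traces by reduction modulo an auxiliary prime.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $n$ be a square-free positive integer. One says that $n$ is \emph{congruent} if some right triangle with rational sides has area $n$, or equivalently if
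$$E_n:\quad y^2=x^3-n^2x$$
has positive rank over $\Q$. The method of Heegner \cite{He} produced congruent numbers with one odd prime factor, then with two (Monsky \cite{Mo}), and then with any number (Tian \cite{Ti}). Tian, Yuan and Zhang \cite{TYZ} found a general criterion in terms of genus class numbers, and Smith \cite{Sm} showed that a positive proportion of all $n$ satisfy it. This paper gives a simpler proof of that criterion.

We first recall the invariants. Put $r=0$ if $n\equiv1,2,3\pmod 8$ and $r=1$ if $n\equiv 5,6,7\pmod 8$. The root number of $E_n$ is $(-1)^r$ by \cite{BS}. Define $\CL(n)\in\C$, up to sign, by
\begin{equation}\label{defL}
L^{(r)}(E_n,1)=4^{k(n)-1}\,\frac{a\varpi}{\sqrt n}\,R_n\,\CL(n)^2,
\qquad \varpi=\int_1^\infty\frac{dx}{\sqrt{x^3-x}}.
\end{equation}
The notation is as follows:
\begin{itemize}
\item $n=am$ with $a\in\{1,2\}$ and $m$ odd, and $k(n)$ is the number of primes dividing $m$;
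\item if $L(E_n,s)$ has a simple zero at $s=1$, then $E_n(\Q)$ has rank one by \cite{GZ,Ko}, and $R_n$ is the height $\wh h$ of a generator modulo torsion; otherwise $R_n=1$;
\item $\wh h$ is normalized as in the Birch and Swinnerton-Dyer (BSD) conjecture, so it is twice the canonical height attached to the divisor $(O)$.
\end{itemize}
This is the number $\CL(n)$ of \cite{TYZ}. When it is nonzero, the BSD conjecture predicts that its square is the order of the Tate--Shafarevich group.

Let $g(d)$ be the number of squares in the class group of $\Q(\sqrt{-d})$, and put
$$
\Sigma_1(n)=\sum_{\substack{n=d_0\cdots d_\ell\\ d_i\equiv 1\ (8),\ i>0}}\ \prod_i g(d_i),
\qquad
\Sigma_2(n)=\sum_{\substack{n=d_0\cdots d_\ell\\ d_0\equiv 5,6,7\ (8),\ \ d_1\equiv 1,2,3\ (8)\\ d_i\equiv 1\ (8),\ i>1}}\ \prod_i g(d_i).
$$
Each sum runs over the unordered factorizations into factors $>1$ which admit a numbering as shown. The case $\ell=0$ is included, and $\Sigma_1(1)=1$.

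\begin{thm}\label{thm0}
If $n\equiv 1,2,3\pmod 8$, then $\CL(n)$ is an integer and $\CL(n)\equiv\Sigma_1(n)\pmod 2$.
\end{thm}

\begin{thm}\label{thm1}
If $n\equiv 5,6,7\pmod 8$, then $\CL(n)$ is an integer. If it is even, then $\Sigma_2(n)$ is even, and for $n\equiv 5,7\pmod 8$ so is $\Sigma_1(n)$.
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{TYZ}, with one difference. There the hypothesis in the second theorem is that $2^{-\rho(n)}\CL(n)$ is even, where $\rho(n)\geq0$ is an integer defined by a $2$-isogeny. That hypothesis implies ours, so Theorem \ref{thm1} contains the original statement. Since $\CL(n)\neq0$ implies rank one, an odd value of a sum in Theorem \ref{thm1} makes $n$ congruent.

The proof of Theorem \ref{thm1} in \cite{TYZ} uses CM points for $\Q(\sqrt{-n})$, in which $2$ ramifies when $n\equiv5,6\pmod 8$. It therefore needs test vectors on a cover of $X_0(32)$, a separate computation of the Galois action in each residue class, and a study of torsion and descent in a compositum of ring class fields. We avoid all three. We use only Heegner points of discriminant $-N$, with $N\equiv7\pmod 8$, on $X_0(32a)$. The remaining classes are reached by taking $N=mq$ for an auxiliary prime $q$. The same prime then does the rest of the work. Traces from $\Q(\sqrt{\pm q})$ become doubles modulo $q$, and this gives both the integrality and the parity of $\CL(n)$. The answer is the solution of a triangular system over $\F_2$. For $q\equiv 1,2,-1\pmod m$, a short computation with R\'edei matrices expresses it through $\Sigma_1$ and $\Sigma_2$. Other primes $q$ give further congruent numbers (Remark \ref{805}).

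For Theorem \ref{thm0} we keep the strategy of \cite{TYZ}, namely Waldspurger's formula and induction. The only change is that the test vector is written down as a function on a $2$-adic sphere, in the spirit of Tunnell's ternary forms \cite{Tu2}. The two explicit formulae for $L$-values that we use are quoted from \cite{CST} in the appendix. No result of \cite{TYZ} is assumed.

\begin{remark}
The induction over genus characters is Tian's \cite{Ti}, and genus periods and genus points come from \cite{TYZ}, where reduction at a prime $\equiv3\pmod 8$ also appears, as a way to bound torsion. The relation between complex conjugation and the Fricke involution is Birch's \cite{Bi}; it was applied to genus points in \cite{CLTZ,SZ}. Graphs of Legendre symbols were used by Feng \cite{Fe}. Smith \cite{Sm} wrote the sums of \cite{TYZ} as determinants, and \S\ref{redei} is close in spirit to his work. Together with his identities, the BSD formula in Selmer corank at most one announced in \cite{OA2} would give another, much deeper, route to both theorems. According to \cite{BT}, genus Heegner points and auxiliary primes also occur in the companion manuscript \cite{OA1}. We use neither manuscript.
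\end{remark}

\subsubsection*{Notation}

For odd $d$, let $d^*=\pm d$ with $d^*\equiv1\pmod 4$. Functions on square-free positive integers are multiplied by convolution,
$$(h_1h_2)(n)=\sum_{d\mid n}h_1(d)h_2(n/d),$$
and $1$ denotes the identity for this product. If $h(1)=0$, let $(\exp h)(n)$ be the sum of $\prod h(d_i)$ over the unordered factorizations of $n$ into factors $d_i>1$, with $(\exp h)(1)=1$. Then $\exp(h_1+h_2)=\exp h_1\exp h_2$. For $\F_2$-valued $h$, pairing $d$ with $n/d$ shows that $h^2$ is $0$ or $1$ according as $h(1)$ is $0$ or $1$.

Let $g_j(d)=g(d)$ if $d>1$ and $d\equiv j\pmod 8$, and $g_j(d)=0$ otherwise. Put $e=\exp g_1$. Then
\begin{equation}\label{sums}
\begin{aligned}
\Sigma_1&=e\ \text{ on the class }1,\qquad \Sigma_1=eg_j\ \text{ on the class }j\neq1 \text{ modulo }8,\\
\Sigma_2&=e(g_5+g_3g_7),\ \ e(g_6+g_2g_7),\ \ e(g_7+g_3g_5)\ \text{ on the classes }5,6,7.
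\end{aligned}
\end{equation}

\section{Genus periods}

In this section $n\equiv1,2,3\pmod 8$, and we prove Theorem \ref{thm0}.

\subsection{Quadratic periods and genus periods}

Let $K=\Q(\sqrt{-n})$, with class group $\Cl$ and $2u$ roots of unity, and put $k=k(n)$. For an odd divisor $d>0$ of $n$, let $\chi_d$ be the genus character belonging to $K(\sqrt{d^*})$.

Let $B=\Q\langle\bi,\bj,\bk\rangle$ be Hamilton's quaternion algebra and $\CO$ the Hurwitz order. We identify pure quaternions with vectors $(x,y,z)$. By the three squares theorem there is a pure $v\in\CO$ with $v^2=-n$. Embed $K$ in $B$ by $\sqrt{-n}\mapsto v$. Then $\CO\cap K=\CO_K$, and $\CO'=\CO_K+4\CO$ is an order of index $16$ in $\CO$, hence of reduced discriminant $32$.

Let $\Pi$ be the Jacquet--Langlands transfer to $B^\times$ of the newform of $E_1$. It is a space of functions on $B^\times\bs\wh B^\times/\wh\Q^\times$. Let $\eta$ be the idele class character of $\Q$ attached to $\Q(i)$.

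\begin{prop}\label{test}
There is $f\in\Pi$, right invariant under $\wh\CO'^\times$ and $K_2^\times$, such that:
\begin{enumerate}
\item[(1)] the mean of $f^2$ is $\frac12,1,3$ for $n\equiv1,2,3\pmod 8$ respectively;
\item[(2)] if $n\equiv2\pmod 8$, the values of $f$ are $\pm1$; if $n\equiv3\pmod 8$, they are $3$ and $-1$, and $f(1)=3$ when $n=3$;
\item[(3)] if $n\equiv1\pmod 8$, then $f=0$ on one level set of $\eta\circ\Nrd$ and $f=\pm1$ on the other.
\end{enumerate}
\end{prop}

The restriction of $f$ to $\wh K^\times$ is a function on $\Cl$. Let $n>1$. If $n\equiv1\pmod 8$, then $\eta\circ\Nrd$ restricts to the nontrivial character $\chi_n$. So in every case we can fix $t_0\in\Cl$ with $f(t_0)\ne0$, and $f$ is then odd on the genus of $t_0$. Define the \emph{quadratic periods} and the \emph{genus period} by
$$P(d)=\sum_{t\in\Cl}\chi_d(t)f(t),\qquad Q=\sum_{t\in t_0\Cl^2}f(t).$$
Thus $Q\equiv g(n)\pmod 2$.

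\begin{thm}\label{period}
For $n>1$,
$$Q=u\sum\pm\,\CL(d)\CL(n/d),$$
where the sum is over the unordered pairs $\{d,n/d\}$ with a member $\equiv1\pmod 8$.
\end{thm}

\subsection{The test vector}

We prove Proposition \ref{test}. The group $B_2^\times$ acts by conjugation on the sphere
$$S=\{w=(x,y,z)\in\Z_2^3:\ x^2+y^2+z^2=n\}.$$
After a permutation of its coordinates, a point of $S$ has the shape shown below. We take $v$ of this shape, and define $\Phi:S\to\Z$ by the last column.
$$
\begin{array}{c|l|l}
n\bmod 8&\text{shape of }w&\Phi(w)\\ \hline
1& x\text{ odd},\ y\equiv z\equiv 0\text{ or }2\pmod 4&(-1)^{(y+z)/4}\text{ if }4\mid y,\text{ and }0\text{ otherwise}\\
2& x,y\text{ odd},\ 4\mid z&(-1)^{z/4}\\
3& x,y,z\text{ odd}&\leg2{xy}+\leg2{yz}+\leg2{zx}
\end{array}
$$
The function $\Phi$ depends only on $w$ modulo $8$, and is invariant under signed permutations. The group $\Gamma=\CO[1/2]^\times$ is generated by $\CO^\times$ and $1+\bi$, and acts by signed permutations. Since $\CO$ has class number one, we may define
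$$f(\gamma b\kappa)=\Phi(bvb^{-1}),\qquad \gamma\in B^\times,\quad b\in B_2^\times,\quad \kappa\in\prod_{p\neq2}\CO_p^\times.$$
This function is invariant under $\wh\Q^\times$ and $K_2^\times$, and satisfies (2).

For $\xi\in\CO_2$, conjugation by $1+4\xi$ changes $w$ modulo $8$ by
$4(\xi w-w\xi)=4(\xi-\bar\xi)\times w$. Modulo $2$, the vector $\xi-\bar\xi$ is $(0,0,0)$ or $(1,1,1)$. So the change is zero or $4(y+z,z+x,x+y)$, which is $(0,4,4)$, $(4,4,0)$, $(0,0,0)$ in the three cases. It does not alter $\Phi$. As $1+4\CO_2$ is normal in $B_2^\times$, the function $f$ is right invariant under it, and hence under $\wh\CO'^\times$.

The units of $\CO$ map onto $(\CO/2\CO)^\times$, and $1+\bi$ is a uniformizer. Hence $B_2^\times=\Gamma(1+2\CO_2)$. It follows that $f$ is determined by its restriction to
$$V=(1+2\CO_2)/\pm(1+4\CO_2)\simeq\CO/(\Z+2\CO),$$
and that means over $B^\times\bs\wh B^\times$ may be computed over $V$. This group has order $8$. It is the union of the subgroup $V_0=\{1,1+2\bi,1+2\bj,1+2\bk\}$ and the coset of $\bi+\bj+\bk$. The actions on $S$ are
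\begin{align*}
1+2\bj:&\quad (x,y,z)\longmapsto(x+4z,\ y,\ z+4x)\pmod 8,\\
\bi+\bj+\bk:&\quad w\longmapsto \tfrac23(x+y+z)(1,1,1)-w,
\end{align*}
with the symmetric formulae for $1+2\bi$ and $1+2\bk$. They preserve the parity of each coordinate.

If $n\equiv1,2\pmod 8$, then $1+2\bj$ changes the sign of $\Phi$. If $n\equiv3\pmod 8$, the three terms of $\Phi$ transform by the three nontrivial characters of $V_0$. In all cases $f$ has sum zero on each coset of $V_0$, and (1) follows for $n\equiv 2,3\pmod 8$. If $n\equiv1\pmod 8$, then $V_0$ fixes $y$ modulo $4$, while $\bi+\bj+\bk$ changes it by $2$. So $f$ vanishes on one coset of $V_0$ and is $\pm1$ on the other. The two cosets have norms $\equiv1$ and $\equiv3$ modulo $4$, which gives (3) and the last case of (1).

It remains to see that $f\in\Pi$. A character $\eta'\circ\Nrd$ which is trivial on $1+4\CO_2$ is trivial on $V_0$, because $\Nrd(1+4\CO_2)=1+4\Z_2$. So $f$ is orthogonal to the one-dimensional automorphic representations. Every other constituent of $f$ is unramified at odd primes and trivial on $1+4\CO_2=1+(1+\bi)^4\CO_2$. By the Jacquet--Langlands correspondence (see \cite{Gr2} for the conductor), it comes from a newform of weight $2$, trivial character and level dividing $2^5$. The newform of $E_1$ is the only such form. \qed

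\subsection{Proofs of Theorems \ref{period} and \ref{thm0}}

\subsubsection*{Proof of Theorem \ref{period}}

Since $f$ is invariant under $K_2^\times$, only characters trivial on $K_2^\times$ have nonzero periods. The genus characters with this property are the $\chi_d$ with $d\equiv\pm1\pmod 8$, and these are distinct. Indeed, if $2$ ramifies in $K$, then all the $\chi_d$ are distinct, and $d^*$ is a square in $K_2$ only for $d^*\equiv1\pmod 8$. If $n\equiv3\pmod 8$, then $\chi_d=\chi_{n/d}$ is trivial on $K_2^\times$, and exactly one of $d$, $n/d$ is $\equiv\pm1\pmod 8$.

Apply Theorem \ref{wald} to such a character. We have $\#(\CO/4\CO)^\times=192$, and $\#(\CO_K/4\CO_K)^\times$ is $8$ or $12$ according as $2$ is ramified or inert. So the mass of $\CO'$ is $2$ or $4/3$, and $\langle f,f\rangle=1,2,4$ for $n\equiv1,2,3\pmod 8$. The $L$-value is $L(E_d,1)L(E_{n/d},1)$. It vanishes if $d\equiv7\pmod 8$. If $d\equiv1\pmod 8$, it equals $4^{k-2}a\varpi^2n^{-1/2}\CL(d)^2\CL(n/d)^2$ by \eqref{defL}, and we obtain
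$$P(d)=\pm\,2^{k-1}au\,\CL(d)\CL(n/d).$$
The number of genera is $2^k,2^k,2^{k-1}$ in the three cases, and $Q$ times this number is
$$\sum_{d\mid n,\ d\equiv1\ (8)}\chi_d(t_0)P(d).$$
This proves the theorem for $n\equiv2,3\pmod 8$. If $n\equiv1\pmod 8$, then $\chi_{n/d}=\chi_d\chi_n$, and $f$ is supported where $\chi_n=\chi_n(t_0)$. So the terms for $d$ and $n/d$ are equal, which supplies the missing factor $2$. \qed

\subsubsection*{Proof of Theorem \ref{thm0}}

We have $\CL(1)=\pm1$ by \eqref{values}. For $n=2,3,10$ a genus consists of one class, so $Q=\pm u$ by Proposition \ref{test}(2), and Theorem \ref{period} gives
\begin{equation}\label{small}
\CL(2),\ \CL(3),\ \CL(10)\in\{\pm1\}.
\end{equation}
For $n>3$ we have $u=1$, so $\CL(n)$ is an integer by induction. Moreover, for all $n>1$,
$$\sum\CL(d)\CL(n/d)\equiv g(n)\pmod 2,$$
with the sum as in Theorem \ref{period}. These congruences determine $\CL$ modulo $2$, so it is enough to check them for $\Sigma_1$. On the classes $j=2,3$ they say $e\cdot eg_j\equiv g_j$, which holds since $e^2\equiv1$. On the class $1$, the left side is $\frac12(e^2)(n)=\frac12\exp(2g_1)(n)$. Here a factorization into $\ell+1$ factors has coefficient $2^\ell$, so the value is $g(n)$ modulo $2$. \qed

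\section{Genus points}

In this section we prove Theorem \ref{thm1}. Fix $a\in\{1,2\}$, and let $\CN$ be the set of odd square-free $d>0$ with $ad\equiv5,6,7\pmod 8$. These are the $d$ with $\leg{-2a}d=-1$.

\subsection{Quadratic points and genus points}

Put $E=E_a$, and let $\mu:X_0(32a)\to C$ be the optimal parametrization, with $\mu(\infty)=O$. Thus $C$ is $y^2=x^3+4x$ if $a=1$, and $C=E$ if $a=2$. Let $T=\mu(0)$ and $T_0=(0,0)$ in $C(\Q)$. By the appendix,
\begin{equation}\label{cusp}
2T=T_0\quad\text{if }a=1,\qquad\qquad T=(\pm2,0)\quad\text{if }a=2.
\end{equation}
If $a=1$, let $\psi:C\to E$ and $\iota:E\to C$ be dual $2$-isogenies. If $a=2$, let $\psi=1$ and $\iota=2$. In both cases $\psi\iota=2$ and $\deg\iota=2a$.

For odd square-free $d>0$, let $M_d$ be the field generated by the $\sqrt{p^*}$ with $p\mid d$. Let $M$ be the union of these fields, and define $\theta\in\Gal(M/\Q)$ by
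$$\theta\sqrt{d^*}=\leg{-2a}{d}\sqrt{d^*}.$$
Let $\epsilon_d$ be the Galois character of $\Q(\sqrt{d^*})$. We identify $E_{ad}(\Q)$ with the group of points of $E(M)$ on which the Galois group acts through $\epsilon_d$. For $d\in\CN$, let $\beta_d$ generate $E_{ad}(\Q)$ modulo torsion if $\CL(ad)\neq0$, and let $\beta_d=0$ otherwise. Note that $\theta\beta_d=-\beta_d$.

\subsubsection*{Quadratic points}

Let $N\equiv7\pmod 8$ be positive. Let $\CO_N$ be the order of discriminant $-N$ in $K=\Q(\sqrt{-N})$, and $H_N$ its ring class field. Since $2$ splits, there is an ideal $\fn$ with $\CO_N/\fn\simeq\Z/32a\Z$. Let $P_N\in C(H_N)$ be the image under $\mu$ of the Heegner point $\C/\CO_N\to\C/\fn^{-1}$. Suppose that $N=dd'$ with $d\in\CN$ and $d'$ square-free. The extension $K(\sqrt{d^*})$ defines a primitive ring class character $\chi$ of conductor $\gcd(d,d')$. Put
$$P(d,d')=\sum_{\sigma\in\Gal(H_N/K)}\chi(\sigma)\,\sigma P_N.$$

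\begin{prop}\label{quad}
For $d\in\CN$ we have $\CL(ad)\in\Z[1/2]$. Put $Y(d)=\frac12\CL(ad)\,\iota\beta_d\in C(M)\otimes\Q$. Then, in $C(H_N)\otimes\Q$,
$$P(d,d')=\pm\,2^{k(d)+k(d')-2}\,\CL(ad')\,Y(d).$$
\end{prop}

\subsubsection*{Genus points}

Now let $N$ be square-free. The genus field of $K$ is $M_N$, and $[H_N:M_N]=g(N)$. The \emph{genus point} is
$$Z(N)=\Tr_{H_N/M_N}P_N\in C(M_N).$$

\begin{prop}\label{genus}
We have $(1+\theta)Z(N)=g(N)T$ in $C(M)$, and
$$2Z(N)=\sum_{d\mid N,\ d\in\CN}\pm\,\CL(aN/d)\,Y(d)\qquad\text{in }C(M)\otimes\Q.$$
\end{prop}

\subsubsection*{The auxiliary prime}

Fix $m\in\CN$. An \emph{auxiliary prime} is a prime $q\nmid m$ with $q\equiv2a+1\pmod 8$. For a divisor $d\in\CN$ of $m$, exactly one of $d$ and $dq$ is $\equiv7\pmod 8$; call it $\tilde d$. Consider the system
\begin{equation}\label{system}
\sum_{d_0\mid d,\ d_0\in\CN}\CL(a\tilde d/d_0)\,\nu(d_0)=g(\tilde d)\quad\text{in }\F_2\qquad(d\mid m,\ d\in\CN).
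\end{equation}
Its coefficients are integers by Theorem \ref{thm0}. It is triangular, with diagonal entries $\CL(a)$ and $\CL(aq)\equiv g(aq)$. These are odd, by \eqref{R} below. So it has a unique solution $\nu_q$.

\begin{thm}\label{main}
The number $\CL(am)$ is an integer. Let $q$ be an auxiliary prime, with $q\equiv-1\pmod m$ if $a=2$. If $\nu_q(m)=1$, then $\CL(am)$ is odd.
\end{thm}

\begin{prop}\label{solve}
Let $q$ be an auxiliary prime. Modulo $2$, the following hold.
\begin{enumerate}
\item[(1)] If $a=1$ and $q\equiv1\pmod m$, then $\nu_q(m)=\Sigma_1(m)$ for $m\equiv7\pmod 8$, and $\nu_q(m)=\Sigma_1(m)+\Sigma_2(m)$ for $m\equiv5\pmod 8$.
\item[(2)] If $a=1$ and $q\equiv2\pmod m$, then $\nu_q(m)=\Sigma_2(m)$.
\item[(3)] If $a=2$ and $q\equiv-1\pmod m$, then $\nu_q(m)=\Sigma_2(2m)$.
\end{enumerate}
\end{prop}

Primes of all three kinds exist by Dirichlet's theorem. So Theorem \ref{thm1} follows from Theorem \ref{main} and Proposition \ref{solve}.

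\begin{remark}\label{805}
For $n=805=5\cdot7\cdot23$, both $\Sigma_1(n)$ and $\Sigma_2(n)$ are even. Take $q=11$. By \eqref{R} and Theorem \ref{thm0}, $g(55)$ is even, while $g(7)$, $g(23)$, $g(8855)$, $\CL(385)$ and $\CL(1265)$ are odd. Hence $\nu_q(5)=0$ and $\nu_q(7)=\nu_q(23)=\nu_q(805)=1$. So Theorem \ref{main} shows that $805$ is congruent, although Theorem \ref{thm1} does not.
\end{remark}

\subsection{Proofs of Propositions \ref{quad} and \ref{genus}}

\subsubsection*{Proof of Proposition \ref{quad}}

Write $P=P(d,d')$ and $k=k(d)+k(d')$. We have $L(E/K,\chi,s)=L(E_{ad},s)L(E_{ad'},s)$, and the first factor vanishes at $s=1$. Theorem \ref{gz} and \eqref{defL} give
$$\wh h(P)=4^{k-3}\,\CL(ad)^2\CL(ad')^2\cdot2aR_{ad}.$$
If $\CL(ad)\CL(ad')=0$, then $P$ is torsion. Otherwise $E_{ad}(\Q)$ and $E_{ad'}(\Q)$ have ranks $1$ and $0$ by \cite{GZ,Ko}. The $\chi$-eigenspace of $C(H_N)\otimes\Q$ is then spanned by $\iota\beta_d$, whose height is $2aR_{ad}$. In either case, modulo torsion,
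$$P=\pm\,2^{k-3}\CL(ad)\CL(ad')\,\iota\beta_d,$$
with a rational coefficient.

Given $d$, choose $d'\in\{1,3,5\}$ with $dd'\equiv7\pmod 8$. Then $ad'\in\{1,2,3,10\}$, so $\CL(ad')=\pm1$ by \eqref{small}. The point $P$ is defined over $K(\sqrt{d^*})$, which has degree $2$ or $4$ over $\Q$. Summing over the Galois group of this field, we get a point $\sum_\sigma\epsilon_d(\sigma)\,\sigma\psi P$ of $E_{ad}(\Q)$. Modulo torsion it is $\pm\CL(ad)\beta_d$ times a power of $2$. Hence $\CL(ad)\in\Z[1/2]$. \qed

\subsubsection*{Proof of Proposition \ref{genus}}

The first identity is Birch's relation. Let $w$ be the Fricke involution. Since $E$ has root number $+1$, the map $\mu+\mu\circ w$ is constant, with value $T$. On the Heegner point $\C/\CO_N\to\C/\fn^{-1}$, the involution $w$ acts as $\sigma_\fn c$, where $c$ is complex conjugation and $\sigma_\fn$ is the Artin symbol of $\fn$ (see \cite{Gr1}). So $P_N+\sigma_\fn cP_N=T$. For $d\mid N$, the automorphism $\sigma_\fn c$ multiplies $\sqrt{d^*}$ by $\leg{32a}d\leg{-1}d$, so it restricts to $\theta$ on $M_N$. Take the trace to $M_N$.

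The $2^{k(N)-1}$ genus characters of $K$ correspond to the unordered factorizations $N=dd'$, and exactly one of the two factors lies in $\CN$. The sum of the points $P(d,d')$ is therefore $2^{k(N)-1}Z(N)$. Now apply Proposition \ref{quad}. \qed

\subsection{Proof of Theorem \ref{main}}

Let $q$ be an auxiliary prime, and let $F$ be the Frobenius endomorphism of $E$ or $C$ over $\F_q$.

\begin{lem}\label{frob}
The $2$-primary part of $E(\F_q)$ is $E[2]$. Moreover:
\begin{enumerate}
\item[(1)] if $a=1$, the $2$-primary part of $\ker(F+1)$ on $E$ is also $E[2]$, and that of $C(\F_{q^2})$ is $C[4]$;
\item[(2)] if $a=2$, then $F\in\Z[i]$, and $F+1$ is $(1+i)^3$ times a unit of $\Z_2[i]$.
\end{enumerate}
\end{lem}

\begin{proof}
If $a=1$, the reduction is supersingular and $F^2=-q$. So $C(\F_{q^2})=C[q+1]$. The kernels of $F\pm1$ on $E$ contain $E[2]$ and have order $q+1\equiv4\pmod 8$.

If $a=2$, then $F\in\Z[i]$ is $\equiv1\pmod 2$ and has norm $q\equiv5\pmod 8$. So $F=s+2ti$ with $s$ and $t$ odd, and the valuations of $F\pm1$ at $1+i$ are $2$ and $3$ in some order. Since $2$ is not a square modulo $q$, the kernel of $F+1$ is isomorphic to $E_1(\F_q)$. This group contains $E_1[2]$ and the point $(i,1-i)$ of order $4$. Hence $F+1$ has valuation $3$, and $F-1$ has valuation $2$.
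\end{proof}

Let $\tau$ generate $\Gal(M_{mq}/M_m)$, which is the inertia group at $q$. For $d\mid m$ in $\CN$, put
$$W(d)=(1+\tau)Z(\tilde d)\in C(M_m).$$
The automorphism $\tau$ fixes $Y(d_0)$ if $q\nmid d_0$ and changes its sign otherwise. So Proposition \ref{genus} gives
\begin{equation}\label{W}
W(d)=\sum_{d_0\mid d,\ d_0\in\CN}\pm\,\CL(a\tilde d/d_0)\,Y(d_0)\qquad\text{in }C(M_m)\otimes\Q.
\end{equation}
This system is triangular with odd diagonal entries. Hence each $Y(d)$ is a $\Z_{(2)}$-linear combination of the points $W(d_0)$.

For a prime $\fq$ of $M_{mq}$ above $q$, let $\bar P$ denote the $2$-primary component of the reduction of a point $P$ modulo $\fq$. The map $P\mapsto\bar P$ extends $\Z_{(2)}$-linearly. It is injective on $2$-power torsion, whose points we identify with their images. It also satisfies $\ov{\tau P}=\bar P$. In particular,
\begin{equation}\label{double}
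\ov{W(d)}=2\,\ov{Z(\tilde d)}.
\end{equation}
The residue field of $\fq$ lies in $\F_{q^2}$, because $\Gal(M/\Q)$ has exponent $2$.

\subsubsection*{Integrality}

Choose $q\equiv1\pmod m$. Then $q$ splits completely in $M_m$, and every $\fq$ has residue field $\F_q$. Let
$$\Lambda=\{P\in E(M_m)\otimes\Z_{(2)}:\ \bar P=0\text{ for every }\fq\mid q\}.$$
This module is Galois stable and torsion-free. It contains all $\psi W(d)$, by \eqref{double} and Lemma \ref{frob}. So some $P\in\Lambda$ represents $\psi Y(m)=\CL(am)\beta_m$. For each $\sigma\in\Gal(M_m/\Q)$, the element $\sigma P-\epsilon_m(\sigma)P$ of $\Lambda$ is torsion, hence zero. Thus $P\in E_{am}(\Q)\otimes\Z_{(2)}$, and $\CL(am)\in\Z_{(2)}$. By Proposition \ref{quad}, $\CL(am)$ is an integer.

\subsubsection*{Parity}

Now let $q$ be as in the theorem, fix $\fq$, and put
$$\lambda(P)=\ov{(1-\theta)P},\qquad P\in C(M_{mq})\otimes\Z_{(2)}.$$
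A $2$-power torsion point of $C(M)$ generates a field that is unramified at odd primes, by good reduction, and unramified at $2$, since it lies in $M$. So the point is rational, and $\lambda$ kills it. Therefore $\lambda$ is well defined on the image of $C(M_{mq})\otimes\Z_{(2)}$ in $C(M_{mq})\otimes\Q$, and we may apply it to \eqref{W}. We claim that
\begin{equation}\label{claim}
\lambda(W(d))=g(\tilde d)\,T_0,\qquad \lambda(\iota\beta_m)=0.
\end{equation}
Write $Z=Z(\tilde d)$ and $g=g(\tilde d)$. Since $(1+\theta)Z=gT$ and $\theta\beta_m=-\beta_m$, we have
$$\lambda(W(d))=2\lambda(Z)=4\bar Z-2gT,\qquad \lambda(\iota\beta_m)=\iota(2\bar\beta_m).$$

Let $a=1$. Then $4\bar Z=0$ by Lemma \ref{frob}, and $2T=T_0$. Also $F\bar\beta_m=\pm\bar\beta_m$, so $2\bar\beta_m=0$ by the same lemma. This proves \eqref{claim}.

Let $a=2$, so that $2T=0$. Since $q\equiv-1\pmod m$, the Frobenius at $q$ in $M_m$ is $\theta$. As $M_{mq}/M_m$ is totally ramified at $\fq$, the element $\theta$ is also a Frobenius at $\fq$. Thus
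$$(F+1)\bar Z=gT,\qquad (F+1)\bar\beta_m=0.$$
By Lemma \ref{frob}, $4$ is $(1+i)(F+1)$ times a unit of $\Z_2[i]$, and $(1+i)T=(2,0)+(-2,0)=T_0$. Hence $4\bar Z=gT_0$ and $4\bar\beta_m=0$. This proves \eqref{claim} again.

Applying $\lambda$ to \eqref{W} and comparing with \eqref{system}, we find by induction on $d$ that $\lambda(Y(d))=\nu_q(d)T_0$. If $\CL(am)$ is even, then $Y(m)$ is an integral multiple of $\iota\beta_m$, and so $\nu_q(m)=0$. \qed

\subsection{Proof of Proposition \ref{solve}}\label{redei}

From now on, all functions and matrices take values in $\F_2$.

\subsubsection*{R\'edei matrices}

Write $\leg xp=(-1)^{[x/p]}$. For odd square-free $d$, let $A=A_d$ be the matrix indexed by the primes of $d$, with off-diagonal entries $A_{pp'}=[p'/p]$ and with all row sums zero. Put $\by=([-1/p])_{p\mid d}$ and $\bz=([2/p])_{p\mid d}$. For a vector $\bv$, let $|\bv|$ be the sum of its entries and $D_\bv$ the corresponding diagonal matrix. Thus $|\by|=[-1/d]$ and $|\bz|=[2/d]$, and quadratic reciprocity says
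\begin{equation}\label{qr}
A+D_\by=A^{\mathsf T}+\by\by^{\mathsf T}.
\end{equation}
Let $d>1$. Since the row sums vanish, $\det A=0$, and all cofactors in row $p$ have a common value $t_p$. Put $\bt=(t_p)$. Then $\bt\cdot\bz$ is the determinant of $A$ with any one column replaced by $\bz$, and
\begin{equation}\label{rankone}
\det(A+\bv\bw^{\mathsf T})=(\bt\cdot\bv)\,|\bw|.
\end{equation}
R\'edei's theorem (\cite{Re}; see \cite[\S2]{Sm} for this form) states that, modulo $2$,
\begin{equation}\label{R}
g(d)=\begin{cases}t_p\text{ for any }p\mid d,& d\equiv3\pmod 4,\\ \bt\cdot\bz,& d\equiv1\pmod 4,\end{cases}
\qquad\quad g(2d)=\det(A+D_\bz).
\end{equation}
In particular $\bt\cdot\bz=(g_1+g_3+g_5)(d)$ for every odd $d>1$.

Put $\gamma(d)=g(2d)$ for odd $d$, and $\gamma(d)=0$ for even $d$. Give the edge $p\to p'$ the weight $[p'/p]$. By the matrix-tree theorem \cite{Ch}, $t_p$ is the total weight of the spanning trees directed towards $p$. Likewise $\det(A+D_\bz)$ is the total weight of the rooted spanning forests, where a root $p$ has the extra weight $[2/p]$. Splitting a forest into its trees gives
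\begin{equation}\label{forest}
\gamma=\exp(g_1+g_3+g_5)=\gamma_1(1+g_3)(1+g_5),
\end{equation}
where $\gamma_1$ is the restriction of $\gamma$ to the class $1$ modulo $8$. For the second equality, let $j\in\{3,5\}$ and let $c_j$ be the part of $\exp g_j$ coming from an even number of factors. It is supported on the class $1$. A factorization with an odd number of factors occurs an odd number of times in $g_jc_j$. So $\exp g_j=(1+g_j)c_j$, and $\gamma_1=ec_3c_5$.

Now let $d\mid m$, and put $\bu=([q/p])_{p\mid d}$ and $\bw=([p/q])_{p\mid d}$. Deleting the last column of $A_{dq}$, the one indexed by $q$, leaves $A+D_\bu$ above the row $\bw^{\mathsf T}$. Since $[2/q]=1$, formula \eqref{R} gives
\begin{equation}\label{dq}
g(dq)=\begin{cases}\det(A+D_\bu),& dq\equiv3\pmod 4,\\[2pt]
\det\begin{pmatrix}A+D_\bu&\bz\\ \bw^{\mathsf T}&1\end{pmatrix}=\det(A+D_\bu+\bz\bw^{\mathsf T}),& dq\equiv1\pmod 4.\end{cases}
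\end{equation}

For a function $h$, define $h'(d)=h(dq)$. Identities involving $h'$ are understood on the divisors of $m$. We have
$$(h_1h_2)'=h_1'h_2+h_1h_2',\qquad(\exp h)'=h'\exp h.$$
Let $L(d)=\CL(ad)$ for odd $d\notin\CN$, and $L(d)=0$ otherwise. Then $L^2=1$. The system \eqref{system} asks for a function $\nu$ supported on $\CN$ such that
\begin{equation}\label{system2}
L\nu=g_7\ \text{ where }d\equiv7\pmod 8,\qquad L'\nu=g_7'\ \text{ where }dq\equiv7\pmod 8.
\end{equation}
By uniqueness, it suffices to exhibit a solution.

\subsubsection*{Case $a=1$}

Here $q\equiv3\pmod 8$, $\bw=\bu+\by$, and $L=e(1+g_3)$ by Theorem \ref{thm0}. Put $\varepsilon=0$ in case (1) and $\varepsilon=1$ in case (2). We claim that
$$g_1'=g_3g_3',\qquad g_7'=\varepsilon g_5g_3'.$$
Note that $g_3'$, $g_1'$, $g_7'$ are supported on the classes $1$, $3$, $5$ respectively.

In case (1), $\bu=0$, so \eqref{dq} gives $g_3'=1$ and $g_7'=0$. For $d\equiv3\pmod 8$, it gives $g(dq)=\det(A+\bz\by^{\mathsf T})=g(d)$ by \eqref{rankone}. Thus $g_1'=g_3$.

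In case (2), $\bu=\bz$, so \eqref{dq} and \eqref{forest} give $g_3'=\gamma_1$ and $g_7'=\gamma_1g_5$. For $d\equiv3\pmod 8$, we have $|\bw|=0$. Also $\bz=(A+D_\bz)\mathbf 1$, where $\mathbf 1$ is the vector of ones. Hence
$$g(dq)=\det(A+D_\bz)\det(I+\mathbf 1\bw^{\mathsf T})=\gamma(d),$$
and $g_1'=\gamma_1g_3$. This proves the claim.

Since $g_3^2=0$, it follows that $L'=eg_1'(1+g_3)+eg_3'=g_3'L$. Put
$$\nu=L(g_7+\varepsilon g_5)=e(1+g_3)(g_7+\varepsilon g_5).$$
Then $L\nu=g_7+\varepsilon g_5$ and $L'\nu=g_3'g_7+g_7'$, so \eqref{system2} holds. Comparison with \eqref{sums} gives (1) and (2).

\subsubsection*{Case $a=2$}

Here $q\equiv5\pmod 8$ and $\bu=\bw=\by$. We apply \eqref{dq}, \eqref{qr} and \eqref{rankone}, transposing where necessary. For $d\equiv3\pmod 4$, we get $g(dq)=\det(A+\by\by^{\mathsf T})=g(d)$. For $d\equiv1\pmod 8$ with $d>1$, we get $g(dq)=\det(A+\by(\by+\bz)^{\mathsf T})=0$. As $g(q)=1$, this means
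$$g_3'=g_7,\qquad g_7'=g_3,\qquad g_5'=1.$$
Theorem \ref{thm0} and \eqref{forest} give $L=e\gamma_1(1+g_5)$, so
$$(1+g_3)L=e\gamma=\exp(g_3+g_5).$$
Differentiating gives $g_7L+(1+g_3)L'=(1+g_7)(1+g_3)L$. On multiplying by $1+g_3$, we obtain $L'=(1+g_3g_7)L$. Put
$$\nu=(g_3+g_7)L.$$
Since $g_3^2=g_7^2=0$, we have $L\nu=L'\nu=g_3+g_7$, so \eqref{system2} holds. Finally, $m\equiv3\pmod 4$, so
$$(eg_6)(2m)=(e\gamma)(m)=(g_3L)(m),\qquad (eg_2g_7)(2m)=(g_7L)(m).$$
By \eqref{sums}, $\nu(m)=\Sigma_2(2m)$. This proves (3), and completes the proof of Theorem \ref{thm1}. \qed

\appendix

\section{Explicit formulae}

This appendix records the published formulae used above, in our normalization.

\subsection{The curves of conductor 32 and 64}

Let $\phi_a$ be the newform of $E_a$, of level $32a$. The optimal curves are $y^2=x^3+4x$ and $y^2=x^3-4x$, which are 32A1 and 64A1 in \cite{Cr}, and both have Manin constant $1$. The period lattice of $2\pi i\phi_a(z)\,dz$ and the central value are
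\begin{equation}\label{values}
\frac{\varpi}{1+i}\Z[i],\quad L(E_1,1)=\frac\varpi4;\qquad\qquad
\frac{\varpi}{\sqrt2}\Z[i],\quad L(E_2,1)=\frac{\varpi}{2\sqrt2}.
\end{equation}
The point $T=\mu(0)$ is the class of $L(E_a,1)$ modulo the lattice. So it has order $4$ if $a=1$. If $a=2$, it has order $2$ and is not killed by $1+i$. This gives \eqref{cusp}. Both lattices have covolume $\varpi^2/2$, so
\begin{equation}\label{pet}
8\pi^2\iint_{X_0(32a)}|\phi_a(z)|^2\,dx\,dy=\varpi^2\deg\mu,
\end{equation}
and $\deg\mu=1$ if $a=1$.

\subsection{The Waldspurger formula}

Keep the notation of \S2.1, and let $D$ be the discriminant of $K$. For a real function $f$ on $B^\times\bs\wh B^\times/\wh\CO'^\times$, put $\langle f,f\rangle=\sum_bf(b)^2/w_b$, where $2w_b$ is the order of $B^\times\cap b\wh\CO'^\times b^{-1}$. This is the mean of $f^2$ times the mass
$$\sum_b\frac1{w_b}=\frac1{12}\,[\CO_2^\times:\CO_2'^\times].$$

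\begin{thm}[{\cite[Theorems 1.8 and 1.10]{CST}}]\label{wald}
Let $f\in\Pi$ be nonzero, real-valued, and invariant under $\wh\CO'^\times$ and $K_2^\times$. Let $\chi:\Cl\to\{\pm1\}$ be a character trivial on $K_2^\times$. Then
$$L(E_1/K,\chi,1)=\frac{\varpi^2}{2^\delta u^2\sqrt{|D|}\,\langle f,f\rangle}\Big(\sum_{t\in\Cl}\chi(t)f(t)\Big)^2,$$
where $\delta=1$ if $D$ is even and $\delta=0$ otherwise.
\end{thm}

We have substituted \eqref{pet}, and used that the Euler factor at $2$ is trivial. The hypothesis on local root numbers in \cite{CST} holds at $2$ by the theorem of Tunnell and Saito \cite{Tu1,Sa}, since $f$ is a $K_2^\times$-invariant vector. It is automatic at the other places.

\subsection{The Gross--Zagier formula}

Keep the notation of \S3.1.

\begin{thm}[\cite{GZ}, {\cite[Theorem 1.1]{CST}}]\label{gz}
For $N=dd'\equiv7\pmod 8$ and $\chi$ as in \S3.1,
$$L'(E_a/K,\chi,1)=\frac{2\varpi^2}{\sqrt N}\,\wh h\big(P(d,d')\big).$$
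\end{thm}

We have again substituted \eqref{pet}. The factor $2$ appears because the height over $K$ is $2\wh h$. For square-free $N$ this is the original formula of Gross and Zagier. The extension in \cite{CST} is needed only for conductors $3$ and $5$, to exclude odd denominators in Proposition \ref{quad}.

\begin{thebibliography}{99}

\bibitem{Bi} B. J. Birch, \emph{Elliptic curves and modular functions}, Symposia Mathematica IV, Academic Press (1970), 27--32.

\bibitem{BS} B. J. Birch and N. M. Stephens, \emph{The parity of the rank of the Mordell--Weil group}, Topology 5 (1966), 295--299.

\bibitem{BT} A. Burungale and Y. Tian, \emph{A rank-zero $2$-converse to the Gross--Zagier and Kolyvagin theorem for elliptic curves with abelian two-division field}, arXiv:2611.11566.

\bibitem{CST} L. Cai, J. Shu and Y. Tian, \emph{Explicit Gross--Zagier and Waldspurger formulae}, Algebra Number Theory 8 (2014), 2523--2572.

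\bibitem{Ch} S. Chaiken, \emph{A combinatorial proof of the all minors matrix tree theorem}, SIAM J. Algebraic Discrete Methods 3 (1982), 319--329.

\bibitem{CLTZ} J. Coates, Y. Li, Y. Tian and S. Zhai, \emph{Quadratic twists of elliptic curves}, Proc. London Math. Soc. 110 (2015), 357--394.

\bibitem{Cr} J. E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge University Press, 1997.

\bibitem{Fe} K. Feng, \emph{Non-congruent numbers, odd graphs and the Birch--Swinnerton-Dyer conjecture}, Acta Arith. 75 (1996), 71--83.

\bibitem{Gr1} B. Gross, \emph{Heegner points on $X_0(N)$}, in Modular forms (Durham, 1983), Horwood (1984), 87--105.

\bibitem{Gr2} B. Gross, \emph{Local orders, root numbers, and modular curves}, Amer. J. Math. 110 (1988), 1153--1182.

\bibitem{GZ} B. Gross and D. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. 84 (1986), 225--320.

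\bibitem{He} K. Heegner, \emph{Diophantische Analysis und Modulfunktionen}, Math. Z. 56 (1952), 227--253.

\bibitem{Ko} V. A. Kolyvagin, \emph{Euler systems}, in The Grothendieck Festschrift II, Birkh\"auser (1990), 435--483.

\bibitem{Mo} P. Monsky, \emph{Mock Heegner points and congruent numbers}, Math. Z. 204 (1990), 45--68.

\bibitem{OA1} OpenAI, \emph{Goldfeld's analytic density conjecture and the $2$-converse for elliptic curves}, preprint (2026), github.com/openai/math.

\bibitem{OA2} OpenAI, \emph{Exact Birch--Swinnerton-Dyer formula from low Selmer corank}, preprint (2026), github.com/openai/math.

\bibitem{Re} L. R\'edei, \emph{Arithmetischer Beweis des Satzes \"uber die Anzahl der durch vier teilbaren Invarianten der absoluten Klassengruppe im quadratischen Zahlk\"orper}, J. Reine Angew. Math. 171 (1934), 55--60.

\bibitem{Sa} H. Saito, \emph{On Tunnell's formula for characters of $\mathrm{GL}(2)$}, Compositio Math. 85 (1993), 99--108.

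\bibitem{SZ} J. Shu and S. Zhai, \emph{Generalized Birch lemma and the $2$-part of the Birch and Swinnerton-Dyer conjecture for certain elliptic curves}, arXiv:2102.11808.

\bibitem{Sm} A. Smith, \emph{The congruent numbers have positive natural density}, arXiv:1603.08479.

\bibitem{Ti} Y. Tian, \emph{Congruent numbers and Heegner points}, Cambridge J. Math. 2 (2014), 117--161.

\bibitem{TYZ} Y. Tian, X. Yuan and S.-W. Zhang, \emph{Genus periods, genus points and congruent number problem}, Asian J. Math. 21 (2017), 721--774; arXiv:1411.4728.

\bibitem{Tu1} J. Tunnell, \emph{Local $\epsilon$-factors and characters of $\mathrm{GL}(2)$}, Amer. J. Math. 105 (1983), 1277--1307.

\bibitem{Tu2} J. Tunnell, \emph{A classical Diophantine problem and modular forms of weight $3/2$}, Invent. Math. 72 (1983), 323--334.

\end{thebibliography}

\end{document}
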